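\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
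\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Complete families of stable bundles]{Hecke cycles and complete
families of stable bundles on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the largest complete subvarieties of the moduli space
of stable rank two bundles with trivial determinant, over a compact
Riemann surface of genus $g\geq 2$, have dimension $2g-4$. We solve
the same problem for bundles with Segre invariant bounded below, and
we give upper and lower bounds in every rank.
\end{abstract}

\maketitle

\section{Introduction}

Given a line bundle $\Lambda$ of degree $d$ over a compact Riemann
surface $X$ of genus $g\geq 2$, the semistable bundles of rank $r$
and determinant $\Lambda$ have a projective moduli space
$\cM(r,\Lambda)$ of dimension $(r^2-1)(g-1)$. If $e=\gcd(r,d)>1$,
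the stable locus is not complete, and one may ask how large its
complete subvarieties can be. This question has been studied for
moduli of curves \cite{Di}, of abelian varieties \cite{GMST}, and of
bundles on surfaces \cite{OG}. For bundles on a curve, complete
families come from Hecke transformations \cite{Ty}, \cite{NR}, from
restriction of bundles on a surface \cite{An}, and from intersections
of ample divisors. The only earlier upper bound known to us is that
such a family cannot be a divisor, since $\cM(r,\Lambda)$ is locally
factorial with Picard group $\ZZ$ \cite{DN}.

We answer the question in rank two: the maximal dimension is $2g-4$,
for every $X$. More generally, let $s(E)$ be the minimum of
$\deg E-2\deg L$ over the line subbundles $L$ of a rank two bundle
$E$. Nagata proved that $s(E)\leq g$ \cite{Na}. We show that, for
$2\leq s\leq g$ and $d\equiv s \pmod 2$, the largest complete
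subvarieties of $\cM(2,\Lambda)$ on which $s(E)\geq s$ have dimension
exactly $2(g-s)$ (Theorem \ref{ranktwo}).

In higher rank we do not find the exact value. We prove that it is at
most $r(r-1)(g-1)-e$, and we construct complete families whose
dimension is asymptotic, as $g$ grows, to one third of the dimension
of the moduli space (Theorem \ref{anyrank}). For $d=0$, $r\geq 6$ and
$g$ large, these exceed the general complete intersections that avoid
the boundary.

The upper bounds use products of Hecke curves, which we call
\emph{Hecke cubes}. They move freely enough to have positive
intersection number with every subvariety of complementary dimension.
On the other hand, a cube is homologous, up to a scalar, to a cycle
of decomposable bundles. Hence any subvariety of small codimension
contains a decomposable bundle. The same argument gives a sharp
statement for principal bundles (Theorem \ref{principal}). We close
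by explaining why the method gives the exact answer only in rank two.

\section{Preliminaries}

Throughout, $X$ is connected of genus $g\geq 2$, and $J=\Pic^0(X)$.
Subvarieties are irreducible, $\PP(V)$ is the space of lines in $V$,
and cohomology has rational coefficients. We write $\eta\in H^2(X)$
for the class of a point, and we omit pullbacks to products.

Let $\cB(r,d)$ be the stack of all vector bundles on $X$ of rank $r$
and degree $d$; it is smooth and irreducible. Let $\cU(r,d)$ be the
moduli space of the semistable ones. A closed subset of either is
called \emph{invariant} if it is preserved by tensoring with the
elements of $J$. The morphism
$$
\cM(r,\Lambda)\times J\too \cU(r,d)\, ,\qquad
(E,L)\longmapsto E\otimes L\, ,
$$
is finite and surjective. So a closed subvariety
$Z\subset\cM(r,\Lambda)$ gives an invariant one
$Z\otimes J\subset\cU(r,d)$ of the same codimension. Conversely, an
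invariant subvariety of codimension $c$ meets $\cM(r,\Lambda)$ in
codimension $c$.

We need two standard facts. First, if $E$ is a general bundle of rank
$r$ and any given degree, then
\begin{equation}\label{general}
a\deg E-r\deg F\,\geq\, a(r-a)(g-1)
\end{equation}
for every subbundle $F\subset E$ of rank $a$ \cite{La}. Second, the
Harder--Narasimhan stratum whose successive quotients have ranks $r_i$
and degrees $d_i$ has codimension
\begin{equation}\label{HN}
\sum_{i<j}\big(r_jd_i-r_id_j+r_ir_j(g-1)\big)
\end{equation}
in $\cB(r,d)$ \cite[Section 7]{AB}. In particular, the bundles which
are not semistable form a closed subset of codimension greater than
$(r-1)(g-1)$.

\begin{lemma}\label{lift}
Let $Z\subset\cU(r,d)$ be a closed invariant subvariety of
codimension $c$. There is an irreducible closed invariant substack
$\cZ\subset\cB(r,d)$, of codimension at most $c$, all of whose
semistable points map to $Z$.
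\end{lemma}

\begin{proof}
Write the semistable locus as $[R/\GL(N,\CC)]$ with $R$ irreducible,
and let $\pi:R\too\cU(r,d)$ be the quotient map. Every component of a
fiber of $\pi$ has dimension at least $\dim R-\dim\cU(r,d)$. Hence a
component of $\pi^{-1}(Z)$ dominating $Z$ has codimension at most $c$.
As $\GL(N,\CC)$ and $J$ are connected, it defines a closed substack of
the semistable locus preserved by $J$. Take its closure.
\end{proof}

Let $z$ be a local coordinate centered at $x\in X$. For
$B\in\End(E_x)$, let $\delta_x(B)\in H^1(\End E)$ be the coboundary of
the polar part $B/z$. Under Serre duality, we have, up to sign,
\begin{equation}\label{serre}
\langle\delta_x(B),\varphi\rangle=\tr(B\varphi(x))\, ,\qquad
\varphi\in H^0(\End E\otimes K_X)\, ,
\end{equation}
where $K_X$ is trivialized by $dz$. Suppose that $E$ is a smooth point
of a reduced closed invariant substack of $\cB(r,d)$. The normal space
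$N$ at $E$ is a quotient of $H^1(\End E)$, and $H^1(\cO_X)$ maps to
zero in it. Therefore
\begin{equation}\label{conormal}
N^\vee\subset H^0(\End_0E\otimes K_X)\, ,
\end{equation}
where $\End_0E$ is the sheaf of trace free endomorphisms.

An irreducible closed substack $\cZ\subset\cB(r,d)$ of codimension $c$
has a class $[\cZ]\in H^{2c}(\cB(r,d))$. Let $Y$ be a smooth projective
variety, and let $f:Y\too\cB(r,d)$ be a morphism. If $f^{-1}(\cZ)$ is
empty, then $f^*[\cZ]=0$. If $\dim Y=c$, and $f^{-1}(\cZ)$ is finite
and nonempty, then
\begin{equation}\label{positive}
\int_Yf^*[\cZ]>0\, ,
\end{equation}
because on smooth charts this number is a sum of multiplicities of
proper intersections.

\begin{definition}
Let $Y$ be a smooth projective variety. A vector bundle $\cE$ on
$X\times Y$ is an elementary family, with class $y\in H^2(Y)$, if
$$
\ch(\cE)=r+d\eta-\eta y\, .
$$
\end{definition}

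\begin{lemma}\label{coefficient}
For every $\zeta\in H^{2c}(\cB(r,d))$ there is a number
$\nu(\zeta)\in\QQ$ such that
$$
f^*\zeta=\nu(\zeta)\,y^c
$$
whenever $f:Y\too\cB(r,d)$ classifies an elementary family with
class $y$.
\end{lemma}

\begin{proof}
By \cite[Section 2]{AB}, the ring $H^*(\cB(r,d))$ is generated by the
K\"unneth components of the Chern character of the universal bundle.
Let $-\alpha$ be the coefficient of $\eta$ in $\ch_2$. For an
elementary family, $f^*\alpha=y$, and all the other generators of
positive degree pull back to zero. Fix an expression of $\zeta$ as a
polynomial in the generators, and let $\nu(\zeta)$ be the coefficient
of $\alpha^c$.
\end{proof}

\section{Hecke transformations and complete families}

A Hecke transformation changes the left side of \eqref{general} by a
bounded amount. This is the principle behind the $(k,l)$--stability of
Narasimhan and Ramanan \cite{NR}. We apply it to subspaces of all
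dimensions at once.

\begin{proposition}\label{grass}
Let $k_1,\ldots,k_m$ be integers with $0<k_i<r$ such that
\begin{equation}\label{budget}
\sum_{i=1}^m\big(r\min(a,k_i)-ak_i\big)<a(r-a)(g-1)
\end{equation}
for $a=1,\ldots,r-1$. Then the stable locus of $\cM(r,\Lambda)$
contains a complete subvariety of dimension $\sum_ik_i(r-k_i)$.
\end{proposition}

\begin{proof}
Fix distinct points $x_0,x_1,\ldots,x_m\in X$. Take a bundle $E$
satisfying \eqref{general}, with determinant
$\Lambda(\sum_{i=1}^m(r-k_i)x_i)$. A point $(S_i)$ of
$Y=\prod_{i=1}^m\Gr(k_i,E_{x_i})$ defines a bundle $E'$ with
determinant $\Lambda$ by
$$
0\too E'\too E\too\bigoplus_{i=1}^m E_{x_i}/S_i\too 0\, .
$$
Let $F'\subset E'$ be a subbundle of rank $a$, with $0<a<r$, and let
$F$ be its saturation in $E$. Then $F'=F\cap E'$, and
$F_{x_i}\too E_{x_i}/S_i$ has rank at least $a-\min(a,k_i)$. Hence
$$
a\deg E'-r\deg F'\,\geq\, a\deg E-r\deg F
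-\sum_i\big(r\min(a,k_i)-ak_i\big)\,>\,0\, .
$$
So $E'$ is stable, and we obtain a morphism from $Y$ to the stable
locus.

It remains to see that this morphism is finite. Let $Y'$ be its
reduced fiber over $E'$. Since $E'$ is simple, the inclusions into $E$
define an injective morphism $Y'\too\PP(\Hom(E',E))$. Its image lies
in the affine open set of homomorphisms which are invertible at $x_0$.
As $Y'$ is complete, it is finite.
\end{proof}

In rank two we also let the point of $X$ move. Note that
$s(E)\equiv\deg E \pmod 2$, and that $E$ is stable exactly when
$s(E)>0$.

\begin{proposition}\label{step}
Let $Z\subset\cU(2,d)$ be a closed invariant subvariety of codimension
at least $g+1$, with $s(E)\geq s\geq 3$ for all $E\in Z$. Then there is
a closed invariant subvariety $Z'\subset\cU(2,d-1)$ of dimension
$\dim Z+2$, with $s(E')\geq s-1$ for all $E'\in Z'$.
\end{proposition}

\begin{proof}
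The triples $(E,x,S)$, where $E\in Z$ and $S\subset E_x$ is a line,
form a $\PP^1$--bundle $P$ over $Z\times X$. To such a triple we
associate the kernel $E'$ of $E\too E_x/S$. A line subbundle of $E'$
is a subsheaf of $E$, so $s(E')\geq s(E)-1$. We obtain a morphism
$\Psi:P\too\cU(2,d-1)$. Its image $Z'$ is closed, irreducible and
invariant. It is enough to find an isolated point in some fiber of
$\Psi$.

Let $E$ be a smooth point of $Z$, with normal space $N$. Using
\eqref{conormal}, let $W_x\subset\End_0(E_x)$ be the space of values
at $x$ of the elements of $N^\vee$. We claim that $\dim W_x\geq 2$
for general $x$. Otherwise $N^\vee\subset H^0(L)$ for a line subbundle
$L\subset\End_0E\otimes K_X$. As $\End_0E$ is semistable, we have
$\deg L\leq 2g-2$, and so $h^0(L)\leq g$. This contradicts
$\dim N\geq g+1$.

Fix such a point $x$. The orthogonal complement
$W_x^\perp\subset\End(E_x)$ for the trace form has dimension at most
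two, and it contains the identity. So, up to scalars, it contains at
most two elements of rank one. Choose a line $S\subset E_x$ which is
not the kernel of any of them, and let $E'=\Psi(E,x,S)$.

For a point $(x',l)$ of the ruled surface $\PP(E')$, let
$E'_l\subset E'(x')$ be the sheaf of sections with polar part in $l$.
Since $E'$ is simple, the reduced fiber $\Psi^{-1}(E')$ maps
injectively to
$$
\Sigma=\{(x',l)\in\PP(E')\,:\,E'_l\text{ is stable and lies in }Z\}\, ,
$$
by sending $(E_1,x',S_1)$ to the kernel of $E'_{x'}\too(E_1)_{x'}$.
Take a frame $v_1,v_2$ of $E$ near $x$ such that $v_2(x)$ spans $S$.
Then $E'$ has the frame $zv_1,v_2$, and the bundles $E'_l$ near $E$
have the frames
$$
\frac{zv_1+tv_2}{z-u}\, ,\quad v_2\, ,
$$
where $(u,t)$ are local coordinates on $\PP(E')$. Differentiating at
$(0,0)$, we see that the Kodaira--Spencer map is the restriction of
$\delta_x$ to the plane $\{B\in\End(E_x):B(S)=0\}$. By the choice of
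$S$, this plane meets $W_x^\perp$ only in zero. So, by \eqref{serre},
it injects into $N$. Hence $(0,0)$ is isolated in $\Sigma$, and
$(E,x,S)$ is isolated in its fiber.
\end{proof}

\section{Hecke cubes}

Let $r\geq 2$, and fix distinct points $x_1,\ldots,x_c\in X$. Take a
bundle $F$ of rank $r$ and degree $d-c$, not necessarily semistable,
and two dimensional subspaces $P_i\subset F_{x_i}$. Put
$$
Y=\prod_{i=1}^c\PP(P_i)\cong(\PP^1)^c\, .
$$
For $l=(l_i)\in Y$, let $E_l\subset F(\sum x_i)$ be the sheaf of
sections whose polar part at each $x_i$ lies in $l_i$. These bundles
form a family $\cE$ on $X\times Y$, which we call a \emph{Hecke cube}
of dimension $c$.

Let $h_i\in H^2(Y)$ be the hyperplane class of the $i$-th factor. The
quotient of $\cE$ by the pullback of $F$ is the direct sum of the
tautological line bundles $l_i$, placed on the divisors
$\{x_i\}\times Y$. Since $h_i^2=0$, we get
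\begin{equation}\label{cubeclass}
\ch(\cE)=r+(d-c)\eta+\eta\sum_i(1-h_i)=r+d\eta-\eta\sum_ih_i\, .
\end{equation}
So a Hecke cube is an elementary family, and its class is ample.

\begin{proposition}\label{meet}
Let $\cZ\subset\cB(r,d)$ be an irreducible closed invariant substack
of codimension $c$. There is a Hecke cube $f:Y\too\cB(r,d)$ of
dimension $c$ such that $f^{-1}(\cZ)$ is finite and nonempty.
\end{proposition}

\begin{proof}
Give $\cZ$ its reduced structure, and let $E$ be a smooth point, with
normal space $N$. We first recall the tangent vectors to Hecke curves
(compare \cite{Hw}). Let $A\in\End(E_x)$ be nilpotent of rank one.
Choose a frame $v_1,\ldots,v_r$ near $x$ with $Av_1=v_2$ and $Av_j=0$
for $j>1$. Let $F\subset E$ be the subsheaf generated near $x$ by
$zv_1,v_2,\ldots,v_r$, and let $P\subset F_x$ be spanned by $zv_1$
and $v_2$. The bundle corresponding to the line through $zv_1+tv_2$
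is, near $x$,
\begin{equation}\label{line}
(1+tA/z)E\, .
\end{equation}
So this Hecke curve passes through $E$ with tangent vector
$\delta_x(A)$.

The nilpotent endomorphisms of rank one span $\End_0(E_x)$, and a
nonzero element of $N^\vee$ vanishes at only finitely many points.
By \eqref{conormal}, we can therefore choose, one after another,
distinct points $x_1,\ldots,x_c$ and nilpotent elements
$A_i\in\End(E_{x_i})$ of rank one such that each condition
$$
\tr(A_i\varphi(x_i))=0\, ,\qquad \varphi\in N^\vee\, ,
$$
is independent of the preceding ones. By \eqref{serre}, the vectors
$\delta_{x_i}(A_i)$ map to a basis of $N$. Performing the above
construction at all the points $x_i$, we obtain a Hecke cube which
meets $\cZ$ transversally at $E$. Thus $f^{-1}(\cZ)$ has an isolated
point for this cube. Now apply Lemma \ref{moving}(2) below.
\end{proof}

\begin{lemma}\label{moving}
Fix $x_1,\ldots,x_c$, and let $\cZ\subset\cB(r,d)$ be closed.
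\begin{enumerate}
\item If $\cZ$ has codimension greater than $c$, then a general Hecke
cube misses $\cZ$.
\item If $\cZ$ is irreducible of codimension $c$, and $f^{-1}(\cZ)$
has an isolated point for one Hecke cube, then $f^{-1}(\cZ)$ is finite
and nonempty for a general Hecke cube.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cP$ be the stack of data $(F,(P_i))$, which is smooth and
irreducible. Let $\cY$ be the stack of data $(F,(P_i),(l_i))$; it is a
$(\PP^1)^c$--bundle over $\cP$. We claim that the morphism
$p:\cY\too\cB(r,d)$ given by $E=E_l$ is smooth. Indeed, $F$ is
determined by $E$ and the hyperplanes
$S_i=\operatorname{im}(F_{x_i}\to E_{x_i})$, and $l_i$ is the kernel of
$F_{x_i}\to E_{x_i}$. The plane $P_i\supset l_i$ then corresponds to a
line in $S_i$. So $p$ is a fiber product of flag bundles.

Take a smooth chart $S\too\cP$, with $S$ an irreducible variety; in
case (2), choose it to contain the given cube. Let
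$W\subset\cY\times_\cP S$ be the inverse image of $\cZ$. It is proper
over $S$. In case (1), smoothness of $p$ gives $\dim W<\dim S$, so the
general fiber of $W\too S$ is empty. In case (2), every component of
$W$ has dimension $\dim S$, so the general fiber is finite. A
component containing an isolated point of a fiber dominates $S$, so
the general fiber is also nonempty.
\end{proof}

\begin{corollary}\label{key}
Let $f:Y\too\cB(r,d)$ be an elementary family with ample class $y$.
Then $f(Y)$ meets every irreducible closed invariant substack $\cZ$ of
codimension $c\leq\dim Y$.
\end{corollary}

\begin{proof}
Apply \eqref{positive} to the cube given by Proposition \ref{meet}.
By \eqref{cubeclass} and Lemma \ref{coefficient}, it follows that
$\nu([\cZ])\neq 0$. For the given family we then have
$f^*[\cZ]=\nu([\cZ])\,y^c\neq 0$, so $f^{-1}(\cZ)$ is nonempty.
\end{proof}

\section{Dimension of complete subvarieties}

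Let $r\geq 2$. Recall that $e=\gcd(r,d)$, and write $r=er'$ and
$d=ed'$.

\begin{proposition}\label{boundary}
Every closed subvariety $Z\subset\cM(r,\Lambda)$ of codimension at most
$$
(r-1)(g-1)+e-1
$$
contains a direct sum of $e$ stable bundles of rank $r'$ and degree
$d'$.
\end{proposition}

\begin{proof}
If $r'>1$, then by \eqref{HN} and Lemma \ref{moving}(1) there is a
Hecke cube $\cF$ on $X\times Y_0$, with $\dim Y_0=(r'-1)(g-1)$,
consisting of semistable bundles of rank $r'$ and degree $d'$. They
are stable, because $r'$ and $d'$ are coprime. If $r'=1$, let $Y_0$ be
a point and $\cF$ a line bundle of degree $d'$. In both cases
$\ch(\cF)=r'+d'\eta-\eta h$, with $h$ ample on $Y_0$.

Let $\cL$ be the Poincar\'e line bundle on $X\times J$, normalized to
be trivial on $\{x_0\}\times J$ for some $x_0\in X$. Then
\begin{equation}\label{poincare}
\gamma=c_1(\cL)\in H^1(X)\otimes H^1(J)\, ,\qquad
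\gamma^2=-2\eta\theta\, ,\qquad \eta\gamma=0\, ,
\end{equation}
where $\theta$ is the principal polarization \cite[Chapter VIII]{ACGH}.
Let $A\subset J^e$ be the kernel of the tensor product map
$J^e\too J$, and put $Y=Y_0^e\times A$. We use a subscript $i$ for
pullback from the $i$-th copy of $Y_0$ or of $J$. Consider the family
$$
\cE=\bigoplus_{i=1}^e\cF_i\otimes\cL_i
$$
of semistable bundles of rank $r$ and degree $d$. On $X\times A$ we
have $\sum_i\gamma_i=0$, so
\begin{align*}
\ch(\cE)&=\sum_i(r'+d'\eta-\eta h_i)(1+\gamma_i-\eta\theta_i)\\
&=r+d\eta-\eta\sum_i(h_i+r'\theta_i)\, .
\end{align*}
Thus $\cE$ is an elementary family with ample class, and
$$
\dim Y=e(r'-1)(g-1)+(e-1)g=(r-1)(g-1)+e-1\, .
$$
Let $\cZ$ be the substack associated to $Z\otimes J$ by
Lemma \ref{lift}. By Corollary \ref{key}, some member of $\cE$ lies in
$\cZ$. Being semistable, it defines a point of $Z\otimes J$. A twist
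of it by an element of $J$ is the required point of $Z$.
\end{proof}

\begin{theorem}\label{anyrank}
Assume that $e>1$. Let $D$ be the largest dimension of a complete
subvariety of the stable locus of $\cM(r,\Lambda)$. Then
$$
\Big\lfloor\frac{2g-3}{r}\Big\rfloor\,\frac{r(r^2-1)}{6}
\,\leq\, D\,\leq\, r(r-1)(g-1)-e\, .
$$
\end{theorem}

\begin{proof}
A complete subvariety of the stable locus is closed in
$\cM(r,\Lambda)$, and it contains no decomposable bundle. By
Proposition \ref{boundary}, its codimension is at least
$(r-1)(g-1)+e$. This is the upper bound.

For the lower bound, let $q=\lfloor(2g-3)/r\rfloor$, and let the
integers $k_i$ in Proposition \ref{grass} take each of the values
$1,\ldots,r-1$ exactly $q$ times. We have
$$
\sum_{k=1}^{r-1}\big(r\min(a,k)-ak\big)=\frac{ra(r-a)}{2}\, ,\qquad
\sum_{k=1}^{r-1}k(r-k)=\frac{r(r^2-1)}{6}\, .
$$
Since $qr<2(g-1)$, the first identity gives \eqref{budget}, and the
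second gives the dimension.
\end{proof}

We come to the main result.

\begin{theorem}\label{ranktwo}
Let $2\leq s\leq g$, and let $\deg\Lambda\equiv s\pmod 2$. The largest
dimension of a complete subvariety of
$$
\{E\in\cM(2,\Lambda)\,:\,s(E)\geq s\}
$$
is $2(g-s)$. In particular, the largest dimension of a complete
subvariety of the moduli space of stable rank two bundles with trivial
determinant is $2g-4$.
\end{theorem}

\begin{proof}
We prove the upper bound by induction on $s$, for all $\Lambda$ at
once. For $s=2$ it is Theorem \ref{anyrank} with $r=e=2$. Let
$s\geq 3$, and suppose that the bound fails. Cutting by ample
divisors, we find a complete subvariety $Z$ of dimension $2(g-s)+1$ on
which $s(E)\geq s$. Its codimension is $g+2s-4\geq g+1$, so
Proposition \ref{step} applies to $Z\otimes J$. Fixing the determinant
in the resulting subvariety, we get a complete subvariety of dimension
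$2(g-s+1)+1$ on which $s(E)\geq s-1$. This contradicts the induction
hypothesis.

To see that the bound is attained, take a general bundle $E_0$ of rank
two and degree $\deg\Lambda+g-s$. By \eqref{general} and parity,
$s(E_0)\geq g$. Start with $E_0\otimes J$, which has codimension
$3g-3$, and apply Proposition \ref{step} repeatedly. After $j$ steps
the codimension is $3g-3-2j$, and $s(E)\geq g-j$. For $j<g-s$ these
numbers are at least $g+3$ and $3$ respectively, so the next step is
allowed. After $g-s$ steps, fixing the determinant to be $\Lambda$
gives a complete subvariety of dimension $2(g-s)$ on which
$s(E)\geq s$.
\end{proof}

For $d=0$, Proposition \ref{boundary} produces a direct sum of line
bundles. In this form it is sharp in every rank, and it extends to
other structure groups. Let $G$ be a simple and simply connected
complex group, with a maximal torus $T$ of dimension $\ell$. Let
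$\cM_G$ be the moduli space of semistable principal $G$--bundles on
$X$ \cite{Ra}.

\begin{theorem}\label{principal}
Every closed subvariety of $\cM_G$ of codimension at most $g\ell$
contains a bundle induced from a topologically trivial $T$--bundle.
Some closed subvariety of codimension $g\ell+1$ contains no such
bundle.
\end{theorem}

\begin{proof}
The stack $\cB_G$ of $G$--bundles is smooth and irreducible. Its
cohomology is generated by the K\"unneth components of the
characteristic classes of the universal bundle \cite{AB}, \cite{HS}.
We have $H^2(BG)=0$, and $H^4(BG)$ is spanned by
$\kappa=\sum\beta^2$, where $\beta$ runs over the roots. Call a family
on $X\times Y$ elementary, with class $y$, if $\kappa=-\eta y$ and all
its characteristic classes of degree greater than four vanish. Then
Lemma \ref{coefficient} holds with the same proof.

The topologically trivial $T$--bundles are parameterized by an abelian
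variety $A\cong J^\ell$. The normalized Poincar\'e bundles give a
family of semistable $G$--bundles on $X\times A$. By \eqref{poincare},
it has $\kappa=-2\eta\sum\beta^*\theta$, where each root is regarded
as a homomorphism $A\too J$. Its higher characteristic classes vanish,
since a product of three classes in $H^1(X)\otimes H^1(A)$ is zero. So
this family is elementary. Its class is ample, because the roots span
the rational character space of $T$.

We next construct the cubes, using Hecke curves associated to the
highest root (as in \cite{WW}). The lattices \eqref{line}, for
$E=\cO^2$, together with their limit as $t\to\infty$, form a
projective line $\Gamma$ in the affine Grassmannian of $\SL(2,\CC)$.
Map it to the affine Grassmannian of $G$ by the homomorphism
$\SL(2,\CC)\too G$ given by the highest root. For large $n$, the
$n$-th congruence subgroup of $G(\CC[[z]])$ fixes the image pointwise.
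Let $\cP$ be the smooth irreducible stack of $G$--bundles $P$
trivialized along $n\sum_{i=1}^c x_i$. Regluing at the points $x_i$
(see \cite{LS}) gives a morphism
$$
p:\cP\times\Gamma^c\too\cB_G\, ,\qquad (P,t)\longmapsto P_t\, .
$$
It is smooth. Indeed, for large $n$ its differential along $\cP$ is
the map
$$
H^1\big(\ad P(-n\textstyle\sum x_i)\big)\too H^1(\ad P_t)
$$
induced by an inclusion with torsion cokernel, which is surjective.
Hence Lemma \ref{moving} holds for the cubes $\{P\}\times\Gamma^c$.
Their tangent vectors at $P$ are the coboundaries of $a_i/z$, where
$a_i\in(\ad P)_{x_i}$ can be any conjugate of a highest root vector.
These conjugates span the Lie algebra, as $G$ is simple. So the proof
of Proposition \ref{meet} applies to every irreducible closed substack
of $\cB_G$.

Since $\cP$ is connected, the characteristic classes of a cube can be
computed when $P$ is the trivial bundle with its standard
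trivialization. The cube is then induced from a rank two Hecke cube
with trivial determinant. By \eqref{cubeclass}, the latter has
$c_2=\eta\sum h_i$, so $c_2^2=0$. Hence all the cubes are elementary.
As in Corollary \ref{key}, it follows that the image of $A$ meets
every irreducible closed substack of codimension at most $g\ell$.

The proof of Lemma \ref{lift} applies to the construction of $\cM_G$
as a quotient, and this gives the first assertion. For the second,
note that $\dim\cM_G=(g-1)\dim G>g\ell$, and take a component of the
intersection of $g\ell+1$ general very ample divisors.
\end{proof}

We finish by comparing rank two with higher rank, taking $d=0$. The
strictly semistable locus of $\cM(r,\cO_X)$ has codimension
$2(r-1)(g-1)-1$. So general complete intersections avoid it up to
dimension $2(r-1)(g-1)-2$. By Theorem \ref{ranktwo} this is optimal
for $r=2$. By Theorem \ref{anyrank} it is not optimal for $r\geq 6$
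and $g$ large, since then $(r^2-1)/3>2(r-1)$.

Corollary \ref{key} also applies to the locus of bundles which are not
semistable, and by \eqref{HN} this locus has codimension $(r-1)g+1$.
Hence no elementary family of semistable bundles with ample class is
larger than the one used in Proposition \ref{boundary}. In rank two,
that family covers the whole strictly semistable locus of the moduli
space. For $r\geq 3$ it covers only the sums of line bundles, and the
exact value of $D$ remains open.

\end{document}
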